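\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hh}{\widehat{H}''}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\dd}{\partial}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\underline{1}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[Convergence of good sections]{On the domain of convergence of good sections of Brieskorn lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
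\begin{abstract}
A good section of a Brieskorn lattice extends uniquely along a deformation, and the extension is known to converge near the origin. We determine the exact domain of convergence of the extension and of the primitive form for every Brieskorn-Pham polynomial with its monomial section. The domain is given by elementary inequalities, and the proof rests on a positivity property of the Taylor coefficients. The other good sections of these polynomials extend meromorphically to this domain, with poles given by a finite determinant. For an arbitrary isolated singularity we obtain a domain of convergence in terms of the linear deformation alone, and we show by an example that the exact formula does not hold in this generality.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $f\in\C\{x\}$, $x=(x_0,\dots,x_n)$, have an isolated critical point at $0$ with Milnor number $\mu$ and $f(0)=0$. For a finite set $\La\subset\N^{n+1}$, consider the deformation
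$$F=f-g,\qquad g=\sum_{\nu\in\La}s_\nu x^\nu .$$
Up to isomorphism, every deformation of $f$ is induced from one of these. The formal Brieskorn lattices $\Hh_f$ and $\Hh_F$ are free of rank $\mu$ over $\C[[u]]$ and $\C[[u,s]]$, where $u=\dd_t^{-1}$. A section $\si_0$ of $\Hh_f\to\Hh_f/u\Hh_f$ is called {\it good} if its image $I_0$ satisfies $tI_0\subset I_0+uI_0$. By the main theorem of M.~Saito \cite[Theorem 1]{Sa2}, it has a unique extension to a $\C[[s]]$-linear section $\si$ of $\Hh_F\to\Hh_F/u\Hh_F$ whose image $I$ satisfies
$$tI\subset I+uI,\qquad\dd_{s_\nu}I\subset I+u^{-1}I.\leqno(0.1)$$
Its Taylor coefficients can be computed with the exponential operator of C.~Li, S.~Li and K.~Saito \cite{LLS}. For sections of the convergent lattice, the work of Malgrange \cite{Ma1}, \cite{Ma2} gives convergence on some neighborhood of $s=0$. The introduction of \cite{Sa2} names the radius of convergence as an obstacle to applying the series to period mappings, and expresses doubt that it can be found theoretically. This radius is our subject.

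Choose monomials $x^\ga$ ($\ga\in\Ga$) forming a basis of the Jacobian ring of $f$. The classes of the $x^\ga dx_0\wedge\cdots\wedge dx_n$ form a basis $b$ of $\Hh_F$, written as a row. The module $I$ has a {\it flat basis} $e=(e_\ga)$, characterized by $e_\ga|_{s=0}=\si_0(x^\ga)$ and $\dd_{s_\nu}e_\ga\in u^{-1}I$. Define matrices over $\C[[u,s]]$ by
$$b=eR,\qquad P=R^{-1},\qquad Q=PP_0^{-1},\leqno(0.2)$$
where $M_k$ denotes the coefficient of $u^k$ in a series $M$. Then $P$ is the matrix of the flat basis and $Q$ is the matrix of $\si$.

We say that $M$ {\it converges} on a complete Reinhardt domain $W$ if all the $M_k$ converge on $W$, and $\|M_k\|\le c^{k+1}k!$ on each compact subset for some $c$. This is the growth condition defining the convergent Brieskorn lattice. The largest such $W$ is denoted by $\Dom(M)$.

For a Brieskorn-Pham polynomial $f=\sum_ix_i^{m_i}$ ($m_i\ge2$) we take $\Ga=\prod_i\{0,\dots,m_i-2\}$. The {\it monomial section}, whose image is spanned by $b|_{s=0}$, is good. If $\La=\Ga$, then $F$ is miniversal and $e_0$ is the associated primitive form. Set
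$$U_\La:=\Bigl\{s\in\C^\La\ \Big|\ \exists\,r\in\R_{>0}^{n+1}:\ \sum_{\nu\in\La}\nu_i\,|s_\nu|\,r^\nu<m_i\,r_i^{m_i}\ \ (\forall i)\Bigr\}.\leqno(0.3)$$

\hd{Theorem 1.} {\it Let $f$ be a Brieskorn-Pham polynomial, and $\si_0$ the monomial section.

{\rm(i)} For any $\La$, the matrices $R,P,Q$ converge on $U_\La$, and $\Dom(R)=U_\La$.

{\rm(ii)} For the miniversal deformation $\La=\Ga$, the extension $\si$ and the primitive form $e_0$ both have domain of convergence exactly $U_\Ga$.}

\medskip
For instance, the primitive form of $x^7+y^3$ is computed to finite order in \cite{LLS} and \cite[2.4]{Sa2}. Its domain of convergence meets the plane of the coefficients of $x^4y$ and $x^5y$ in
$$|s_{(4,1)}s_{(5,1)}^2|<\tfrac{147}{5}\bigl(73-22\sqrt{11}\,\bigr)=1.007\ldots,$$
see Example~5.1. Theorem~1 says in particular that the Birkhoff problem for the monomial section has no poles anywhere in $U_\La$. Other good sections can have poles there, and these can be located. Call $\si_0$ {\it orthogonal} if the higher residue pairing is constant on $I_0$, see 1.3.

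\hd{Theorem 2.} {\it Let $\si_0$ be any good section of a Brieskorn-Pham polynomial. There is a holomorphic function $\tau$ on $U_\La$, given by the finite determinant $(4.1.1)$, such that the $R_k$ and $P_k$ are meromorphic on $U_\La$ and the union of their polar sets is $\{\tau=0\}$. If $\si_0$ is orthogonal, or if $\La=\Ga$, then $\Dom(R)$ is the largest complete Reinhardt domain contained in $U_\La\setminus\{\tau=0\}$.}

\medskip
For general $f$, one deformation controls all the others. Consider the linear deformation $f-\sum_iy_ix_i$. Let $\sum_aX_{i,a}y^a$ be the matrix of $u\dd_{y_i}$ in its flat basis, and $\sum_av_ay^a$ the column of its matrix $R_0$ with index $\ga=0$. Fix a norm on $\C^\mu$, and use the operator norm for matrices. Set $\De_r:=\{|x_i|\le r_i\ (\forall i)\}$.

\hd{Theorem 3.} {\it Let $f$ be any isolated singularity, and $\si_0$ any good section. Let $\ep,r\in\R_{>0}^{n+1}$ be such that $f$ is holomorphic near $\De_r$ and
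$$\sum_a\|X_{i,a}\|\,\ep^a\le r_i\quad(\forall i),\qquad\sum_a\|v_a\|\,\ep^a<\infty.\leqno(0.4)$$
Then, for every $\La$, the matrix $R$ converges on
$$\Bigl\{s\in\C^\La\ \Big|\ \sum_{\nu\in\La}\nu_i\,|s_\nu|\,r^\nu<\ep_ir_i\ \ (\forall i)\Bigr\}.$$
If $f$ is weighted homogeneous, the sums in $(0.4)$ are finite sums, and any $\ep$ is allowed with $r$ large enough.}

\medskip
Here $P$ and $Q$ can have poles only along $\det R_0=0$. This locus depends on the chosen monomials, but not on $\si_0$, see (1.3.2). In the weighted homogeneous case Theorem~3 is effective and does not use Malgrange's theorem. In general that theorem, applied to the linear deformation, supplies $\ep$ and $r$, see Remark~2.2.

Let $G$ be the matrix of the residue pairing in the basis $b$. For an orthogonal section we have $G={}^tR_0\,G(0)\,R_0$, hence $\Dom(R)\subset\Dom(G)$. The main point of Theorem~1 is that $R_0$ has non-negative Taylor coefficients, so that the same identity bounds $R_0$ by $G$. One would like to have $\Dom(R)=\Dom(G)$ for every $f$ and a suitable section. This is false, already for an $A_2$ singularity in a suitable coordinate, see Example~5.3. We do not have an exact formula for general $f$.

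As far as we know, the exact domain was previously available only where the primitive form is explicit, as for simple and simple elliptic singularities \cite{SK1}. M.~Kato \cite{Ka} expanded the primitive form of $E_{12}$, and his experiments led him to expect that its range of convergence is bounded by a locus given by the critical point equations of $F$; compare Lemma~3.3. Local convergence for Fermat polynomials is studied in \cite{IMRS}, and the formal and non-archimedean extension problems in \cite{HYZZ}. The idea of recovering a deformation from a generating subfamily by a Cauchy-Kovalevskaya system is due to Hertling and Manin \cite[Lemma 2.9]{HM}. Theorem~3 is a quantitative form of it, and the passage from Theorem~1 to Theorem~2 is a finite-dimensional form of Malgrange's argument. Positivity and radii of convergence for certain one-variable mirror maps are obtained in \cite{KR} by other methods.

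Section 1 contains the differential equations for the flat basis and a reduction to the leading term in $u$. Theorems 3, 1 and 2 are proved in Sections 2, 3 and 4 respectively. Examples are collected in Section 5.

\sect{1. Flat bases}
This section reduces the convergence of $R$ to that of series not involving $u$. Here $f$ and the good section $\si_0$ are arbitrary.

\hd{Notation 1.1.} Write $\dd_i=\dd_{x_i}$. We have
$$\Hh_F=\C\{x\}[[u,s]]\Big/\sum_i(\dd_iF-u\dd_i)\,\C\{x\}[[u,s]],$$
see \cite[1.1, 1.2]{Sa2}. Let $[h]$ be the class of $h$, and let $\nabla_{s_\nu}$ be the action of $u\dd_{s_\nu}$. Then
$$\nabla_{s_\nu}[h]=[u\dd_{s_\nu}h+x^\nu h],\qquad t[h]=[Fh+u^2\dd_uh].$$
By (0.1), the action of $\dd_{s_\nu}$ on $I$ modulo $u^{-1}I$ is an integrable connection, and $e$ consists of horizontal sections, see \cite[(2.1.4)]{Sa2}. Thus
$$\nabla_{s_\nu}e=e\,C_\nu,\qquad te=e\,(A_0+uA_1),\leqno(1.1.1)$$
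with $C_\nu,A_0,A_1$ independent of $u$.

If $M$ converges on $W$ and $\det M_0$ has no zeros there, then $M^{-1}$ converges on $W$. Indeed, the norm $\sum_k\|M_k\|\rho^k/k!$ is submultiplicative, and the norm of $M_0^{-1}M-1$ is less than $1/2$ on a given compact set if $\rho$ is small.

\hd{Lemma 1.2.} {\it Let $M$ be a matrix over $\C[[u,s]]$ with $u\dd_{s_\nu}M=MC'_\nu+C''_\nu M$ for all $\nu$. If the $C'_\nu$, the $C''_\nu$ and $M|_{s=0}$ are independent of $u$, then $M$ is constant.}

\pf{Proof.} Suppose that $M$ is independent of $u$ up to degree $k$ in $s$. The part of degree $k$ of $u\dd_{s_\nu}M$ is then both independent of $u$ and divisible by $u$, so it vanishes. We conclude by induction on $k$.

\medskip
Apply this to the transition matrix between two bases. It shows that $e$ is determined by $e|_{s=0}$ and the form of the first equation of (1.1.1). In particular, $e$ is compatible with base change.

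If $f$ is weighted homogeneous, then $I_0$ is stable by $\dd_tt$, see \cite[Proposition 3.1]{Sa2}, so $\si_0$ preserves weights. By uniqueness the $e_\ga$ are then weighted homogeneous, where $F$ and $u$ have weight 1.

\hd{1.3. Residue pairing.} Let $\Res(h)$ be the sum of the Grothendieck residues of $h\,dx/\prod_i\dd_iF$ at the critical points tending to $0$ as $s\to0$. Set
$$G=\bigl(\Res(x^{\ga+\ga'})\bigr)_{\ga,\ga'\in\Ga},\qquad\eta=G(0).$$
We normalize the higher residue pairing $K:\Hh_F\times\Hh_F\to\C[[u,s]]$ of K.~Saito \cite{SK2} by $K([h],[h'])\equiv\Res(hh')$ mod $u$. It is $\C[[s]]$-bilinear, and
$$K(u\omega,\omega')=-K(\omega,u\omega')=uK(\omega,\omega'),$$
$$u\dd_{s_\nu}K(\omega,\omega')=K(\nabla_{s_\nu}\omega,\omega')-K(\omega,\nabla_{s_\nu}\omega').$$
The section $\si_0$ is {\it orthogonal} if $K(I_0,I_0)\subset\C$. In this case Lemma~1.2 gives $K(e_\ga,e_{\ga'})=\eta_{\ga\ga'}$. Reducing modulo $u$, we get
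$$G={}^tR_0\,\eta\,R_0.\leqno(1.3.1)$$
For {\it every} good section we have
$$(\det R_0)^2=\det G/\det\eta.\leqno(1.3.2)$$
To see this, write $\nabla_{s_\nu}b=bB_\nu$. Then $u\dd_{s_\nu}R+C_\nu R=RB_\nu$, so $\dd_{s_\nu}\log\det R_0$ is the coefficient of $u$ in ${\rm tr}\,B_\nu$. As $R_0(0)=1$, the series $\det R_0$ does not depend on $\si_0$. An orthogonal good section exists by \cite{Sa1}, and (1.3.2) follows from (1.3.1).

\hd{1.4. Auxiliary linear parameters.} We enlarge the deformation to
$$\Ft=F-\sum_iy_ix_i,$$
and keep the same letters for the associated objects. The original ones are recovered at $y=0$. Let $X_i(y,s)$ be the matrix of $\nabla_{y_i}$ in the flat basis. On columns of coordinates, $\nabla_{y_i}$ acts as
$$\xi_i:=X_i+u\dd_{y_i}.$$
Modulo $u$, the operators $\nabla_{y_i}$, $\nabla_{s_\nu}$, $t$ are the multiplications by $x_i$, $x^\nu$, $\Ft$ on the Jacobian ring of $\Ft$. So the $X_i$ commute, the $X_i(0)$ are nilpotent, and
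$$C_\nu=X^\nu,\qquad A_0=\Ft(X),\qquad(\dd_i\Ft)(X)=0.\leqno(1.4.1)$$
Let $v$ be the column of $R_0$ with index $0$. The column with index $\ga$ is then $X^\ga v$.

Since the operators $\nabla$ commute, and $\nabla_{s_\nu}[1]=[x^\nu]=\nabla_y^\nu[1]$, we obtain $\dd_{y_j}X_i=\dd_{y_i}X_j$ together with
$$\dd_{s_\nu}X_i=\dd_{y_i}(X^\nu),\qquad\dd_{s_\nu}v=\sum_{l=1}^pX_{i_1}\cdots X_{i_{l-1}}\,\dd_{y_{i_l}}\bigl(X_{i_{l+1}}\cdots X_{i_p}v\bigr),\leqno(1.4.2)$$
where $x^\nu=x_{i_1}\cdots x_{i_p}$. The second equation is the coefficient of $u$ in the relation $(X^\nu+u\dd_{s_\nu}-\xi^\nu)[1]=0$.

These equations determine $X_i$ and $v$ from their values at $s=0$, by induction on the degree in $s$. The essential point is that {\it no minus sign occurs in them}.

\hd{Proposition 1.5.} {\it Assume that the $X_i$ and $v$ converge on a complete Reinhardt domain $W$ of the $(y,s)$-space. Assume also that $f$ is a polynomial, or that $f$ is holomorphic near some $\De_r$ and the eigenvalues of each $X_i$ have modulus at most $r_i$ on $W$. Then $R$ converges on $W$.}

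\pf{Proof.} Fix a closed polydisk $W'\subset W$ centered at $0$. Choosing or slightly enlarging $r$, we may assume that the eigenvalues of $X_i$ have modulus less than $r_i$ on $W'$.

Set ${\mathfrak n}=(u,y,s)$. The Jacobian ideal of $f$ contains a power of $(x)$, and
$$[h\,\dd_if]=[h\,\dd_i(f-\Ft)+u\dd_ih].$$
Hence $[h]\in{\mathfrak n}^l\Hh_{\Ft}$ whenever $h$ has sufficiently high order in $x$. It follows that the commuting operators $\xi_i$ are nilpotent modulo each ${\mathfrak n}^l$. Writing $\Ft=\sum_\nu\Ft_\nu(y,s)x^\nu$, we can therefore define $\Xi=\sum_\nu\Ft_\nu(y,s)\,\xi^\nu$. It satisfies
$$\Xi[x^\ga]=[\Ft x^\ga]=t[x^\ga].\leqno(1.5.1)$$
Cauchy's formula, applied modulo each ${\mathfrak n}^l$, gives
$$\Xi=\frac1{(2\pi\sqrt{-1})^{n+1}}\int_{|z_i|=r_i}\Ft(z,y,s)\prod_i(z_i-\xi_i)^{-1}dz,$$
$$(z_i-\xi_i)^{-1}=\sum_{j\ge0}u^j\bigl((z_i-X_i)^{-1}\dd_{y_i}\bigr)^j(z_i-X_i)^{-1}.$$
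Thus $\Xi=\sum_ju^jD_j$, where $D_j$ is a differential operator with coefficients holomorphic near $W'$. Its integrand is $\Ft$ times a sum of at most $(n+1)^j$ products, each consisting of $j$ derivations and $j+n+1$ resolvents.

By (1.4.1) we have $D_0=A_0$, and the first order part $\sum_i(\dd_i\Ft)(X)\dd_{y_i}$ of $D_1$ vanishes. So $D_1$ is a matrix. Since $t$ acts on columns as $u^2\dd_u+A_0+uA_1$, the relation (1.5.1) becomes
$$u^2\dd_uR+u(A_1-D_1)R=\sum_{j\ge2}u^jD_jR.$$
The coefficient of $u$ gives $(A_1-D_1)R_0=0$, hence $A_1=D_1$. The other coefficients give
$$kR_k=\sum_{j=2}^{k+1}D_jR_{k+1-j}\qquad(k\ge1).\leqno(1.5.2)$$
As $R_0=(X^\ga v)_\ga$ is holomorphic near $W'$, so is every $R_k$.

For the growth in $k$ we use Nagumo's norms. Fix a small $d>0$. For $0<\theta\le1$, let $W'_\theta$ be obtained from $W'$ by decreasing the $y$-radii by $d\theta$. Set $|M|_p=\sup_\theta\theta^p\sup_{W'_\theta}\|M\|$, which is non-increasing in $p$. Cauchy's inequality between $W'_\theta$ and $W'_{\theta p/(p+1)}$ gives $|\dd_{y_i}M|_{p+1}\le3d^{-1}(p+1)|M|_p$. Hence there is $c$ with
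$$|D_jM|_{p+j}\le c^j(p+1)\cdots(p+j)\,|M|_p\qquad(j\ge1).$$
For $l=k+1-j$ with $j\ge2$, we have $2l+j\le2k$ and $(2l+1)\cdots(2l+j)\le2^j(k+1)!/l!$. So (1.5.2) shows that $a_k:=|R_k|_{2k}/k!$ satisfies
$$a_k\le2\sum_{j=2}^{k+1}(2c)^ja_{k+1-j}.$$
By induction $a_k\le a_0c_1^k$ for $c_1$ large. This is the required bound on $W'_1$, and the interiors of such polydisks cover $W$. Proposition~1.5 follows.

\sect{2. Arbitrary isolated singularities}
Here we compare (1.4.2) with its scalar version, which can be solved along characteristics. The symbol $\ll$ denotes coefficientwise majorization.

\hd{2.1. Proof of Theorem 3.} Set $\chi_i^\circ(y)=\sum_a\|X_{i,a}\|y^a$ and $\varphi^\circ(y)=\sum_a\|v_a\|y^a$. The relation $\dd_{y_j}X_i=\dd_{y_i}X_j$ equates positive multiples of single coefficients. So it also holds for the $\chi_i^\circ$, and the Jacobian matrix $S$ of $\chi^\circ$ is symmetric.

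Define power series $Y_i(y,s)$ and $\chi_i(y,s)$ by
$$Y_i=y_i+(\dd_ig)(\chi),\qquad\chi=\chi^\circ(Y).$$
They are obtained by iteration starting from $Y=y$, and have non-negative coefficients. Let
$$W=\Bigl\{(y,s)\ \Big|\ |y_i|+\sum_\nu\nu_i|s_\nu|r^\nu/r_i<\ep_i\ \ (\forall i)\Bigr\}.$$
At a non-negative point of $W$, all iterates satisfy $\chi_i\le r_i$ and $Y_i\le y_i+\dd_ig(r)<\ep_i$, by (0.4). Hence $Y$ and $\chi$ converge on $W$, and satisfy $|Y_i|<\ep_i$ and $|\chi_i|\le r_i$ there.

Fix $\nu$, and set $V_j=(\dd_jx^\nu)(\chi)$ and $J=\dd Y/\dd y$. Differentiation gives
$$J=\bigl(1-g''(\chi)S(Y)\bigr)^{-1},\qquad\dd_{s_\nu}Y=\sum_jV_j\,\dd_{y_j}Y,$$
where $g''$ is the Hessian matrix of $g$. The matrix $\dd\chi/\dd y=S(Y)J$ is symmetric. Therefore
$$\dd_{s_\nu}\chi_i=\sum_jV_j\,\dd_{y_i}\chi_j=\dd_{y_i}(\chi^\nu).$$
By the same symmetry, the scalar version of the second equation of (1.4.2) reads
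$$\dd_{s_\nu}\varphi=\sum_jV_j\,\dd_{y_j}\varphi+\tfrac12\Bigl(\sum_j\dd_{y_j}V_j\Bigr)\varphi.$$
It is solved by $\varphi=\varphi^\circ(Y)(\det J)^{1/2}$, since $\dd_{s_\nu}\det J=\sum_j\dd_{y_j}(V_j\det J)$.

Induction on the degree in $s$ now shows that $\varphi$ has non-negative coefficients, and that $\chi_i$ and $\varphi$ majorize $X_i$ and $v$ in norm. The series $\varphi^2$ converges on $W$, and $\varphi(0)\varphi\ll\varphi^2$ with $\varphi(0)>0$. So $X_i$ and $v$ converge on $W$, with $\|X_i\|\le r_i$. Proposition~1.5 applies, and it remains to set $y=0$.

Suppose finally that $f$ is weighted homogeneous. The entries of $X_i|_{s=0}$ and $v|_{s=0}$ are then weighted homogeneous series in the $y_i$, by the remark after Lemma~1.2. The $y_i$ have positive weights, so these series are polynomials. Theorem~3 is proved.

\hd{Remark 2.2.} For a good section of the convergent lattice of any $f$, the series $X_i|_{s=0}$ and $v|_{s=0}$ converge near $0$ by \cite{Ma1}, \cite{Ma2}. The commuting nilpotent matrices $X_i(0)$ are as small as we like in a suitable norm. So (0.4) can always be satisfied.

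For $f=\sum_ix_i^2$ we have $X_i|_{s=0}=y_i/2$ and $v|_{s=0}=1$. The union of the domains in Theorem~3 is then $U_\La$. By Theorem~1, the bound $\ep_ir_i$ cannot be multiplied by any constant greater than 1.

\sect{3. Brieskorn-Pham polynomials}
We now prove Theorem~1. Throughout this section $f=\sum_ix_i^{m_i}$, and $\si_0$ is the monomial section.

Set $\de=(m_i-2)_i$. Then $\eta_{\ga\ga'}=\prod_im_i^{-1}$ if $\ga+\ga'=\de$, and $\eta_{\ga\ga'}=0$ otherwise. The section $\si_0$ is orthogonal. Indeed, invariance under the diagonal symmetries of $f$ forces $K([x^\ga],[x^{\ga'}])|_{s=0}$ to vanish unless $\ga+\ga'=\de$, and in that case it has weight $0$.

\hd{Lemma 3.1.} {\it The series $\Res(x^\kappa)$ converges on $U_\La$ for every $\kappa\in\N^{n+1}$, and $\det G$ has no zeros on $U_\La$. Moreover $\Dom(G)=U_\La$. Repetitions are allowed in $\La$.}

\pf{Proof.} Let $U(r)$ be the convex set defined by the inequalities (0.3) for a fixed $r$. For $s\in U(r)$ we have $|\dd_ig|<|\dd_if|$ on the face $|x_i|=r_i$ of $\De_r$. So $F$ has no critical point on the boundary of $\De_r$, and has $\mu$ critical points inside, counted with multiplicity. The sum of the residues at these points is holomorphic on $U(r)$. For small $s$, hence on all of $U(r)$, it equals the integral over the torus $|x_i|=r_i$. Thus
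$$\Res(x^\kappa)=\Bigl(\prod_im_i^{-1}\Bigr)\,{\rm CT}\Bigl(x^{\kappa-\de}\prod_i\sum_{k\ge0}\beta_i^k\Bigr),\qquad\beta_i:=\frac{\dd_ig}{\dd_if},\leqno(3.1.1)$$
where CT is the constant term in $x$. This series converges on $U(r)$.

Consider the Banach algebra of series $h=\sum h_\kappa x^\kappa$ with $\|h\|=\sum|h_\kappa|r^\kappa<\infty$. Any $h$ can be written as $h'+\sum_iq_i\dd_if$, with $h'$ in the span of the $x^\ga$, $\|h'\|\le\|h\|$, and $\sum_i\|q_i\|\,\|\dd_if\|\le\|h\|$. Substitute $\dd_if=\dd_iF+\dd_ig$, and repeat the division with $\sum_iq_i\dd_ig$. The process converges because $\|\dd_ig\|<\|\dd_if\|$. So the $x^\ga$ span the product of the local Jacobian rings of $F$ in $\De_r$. As this product has dimension $\mu$, they form a basis, and $\det G\ne0$ by local duality.

It remains to show that a point $s\notin U_\La$ with non-negative coordinates is not in $\Dom(G)$. (See \cite[Theorem 5.10]{GH} for a similar assertion about one Laurent polynomial.) Write $\beta_i=\sum_\nu c_{i\nu}x^{\alpha_{i\nu}}$, keeping only the terms with $c_{i\nu}>0$. For a probability vector $p=(p_{i\nu})$, set $p_i=\sum_\nu p_{i\nu}$ and
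$$E(p)=\sum_{i,\nu}p_{i\nu}\log\frac{c_{i\nu}p_i}{p_{i\nu}},\qquad\alpha(p)=\sum_{i,\nu}p_{i\nu}\alpha_{i\nu}.$$
The function $E$ is continuous and concave. For every $z\in\R^{n+1}$, Jensen's inequality and the hypothesis $s\notin U_\La$ give
$$\max_p\bigl(E(p)+\langle\alpha(p),z\rangle\bigr)=\max_i\,\log\beta_i(\exp z)\ge0.$$
Since $p$ runs over a compact simplex, the minimax theorem \cite{Si} provides one $p$ with $E(p)+\langle\alpha(p),z\rangle\ge0$ for all $z$. This means $\alpha(p)=0$ and $E(p)\ge0$.

Approximate this vector by rational probability vectors $p$ with $\alpha(p)=0$. If $kp$ is integral, the coefficient of $\la^k$ in ${\rm CT}\prod_i(1-\la\beta_i)^{-1}$ is at least
$$\prod_i\Bigl((kp_i)!\prod_\nu\frac{c_{i\nu}^{kp_{i\nu}}}{(kp_{i\nu})!}\Bigr)=\exp\bigl(kE(p)+O(\log k)\bigr).$$
By (3.1.1), the series $G_{0\de}(\la s)$ therefore has radius of convergence at most 1 in $\la$. As $\Dom(G)$ is open, it does not contain $s$. This proves Lemma~3.1.

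\hd{3.2. Proof of Theorem 1 (i).} We work with $\Ft$. Let $\widetilde U$ be the domain (0.3) for this enlarged deformation, so that $\widetilde U\cap\{y=0\}=U_\La$. At $s=0$ we have
$$\nabla_{y_i}[x^\ga]=\begin{cases}[x_ix^\ga]&\text{if }\ga_i<m_i-2,\\ m_i^{-1}y_i\,[x^\ga/x_i^{m_i-2}]&\text{if }\ga_i=m_i-2.\end{cases}$$
So $b$ is the flat basis of the linear deformation, $v|_{s=0}$ is a unit vector, and the $X_i|_{s=0}$ have non-negative coefficients. By (1.4.2), all the Taylor coefficients of $X_i$ and $v$, hence of $R_0$, are non-negative. Since $R_0(0)=1$ and $\eta$ has non-negative entries, (1.3.1) gives
$$0\ll\eta R_0\ll{}^tR_0\,\eta\,R_0=G.\leqno(3.2.1)$$
Now $\eta$ is a positive multiple of a permutation matrix. So $R_0$ converges on $\widetilde U$ by Lemma~3.1, and is invertible there by (1.3.2). The $X_i$ converge on $\widetilde U$ as well, because
$${}^tR_0\,\eta\,X_iR_0=\bigl(\Res(x_ix^{\ga+\ga'})\bigr)_{\ga,\ga'}.$$
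By Proposition~1.5 the matrix $R$ converges on $\widetilde U$, and then so do $P$ and $Q$. Finally, on $y=0$, we have $\Dom(R)\subset\Dom(G)=U_\La$. Assertion (i) is proved.

\medskip
For assertion (ii), let $\La=\Ga$ and $U=U_\Ga$. The variables with $m_i=2$ do not occur in $g$, and deleting them changes neither $R$ nor $U$. So we assume $m_i\ge3$ for all $i$. Let $\hat c=\sum_i\de_i/m_i$ be the weight of $x^\de$. The next lemma describes the boundary of $U$ when $\hat c>1$, which implies $n\ge1$.

\hd{Lemma 3.3.} {\it Assume $\hat c>1$. Let $s\in\dd U$ have positive coordinates, and consider $F_\la=f-\la g$ with $g=g(x,s)$. There is $r\in\R_{>0}^{n+1}$ with the following properties.

{\rm(a)} We have $\la s\in U(r)$ for $|\la|<1$, and $r$ is the only critical point of $F_1$ on the boundary of $\De_r$.

{\rm(b)} Near $(r,1)$, the critical points of the $F_\la$ form a smooth curve $x=x(w)$, $\la=1-w^2$. The Hessian determinant $H(w)$ along it has a simple zero at $w=0$. For small $w>0$, the point $x(w)$ is inside $\De_r$ and $x(-w)$ is outside.

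Consequently, if $h(x,\la)$ is a polynomial in $x$ with coefficients holomorphic at $\la=1$, then for small $w>0$
$$\Res(h)=h(x(w),\la)/H(w)+(\text{a function of $\la$ holomorphic at }1).\leqno(3.3.1)$$}

\pf{Proof.} We have $s\notin U$, and $\la s\in U$ for $|\la|<1$. So the sets
$$Z_\la=\{x\in\R_{>0}^{n+1}\mid\la\,\dd_ig(x)\le\dd_if(x)\ (\forall i)\}\qquad(0<\la<1)$$
are non-empty, and they decrease as $\la$ increases. They are compact. Indeed, the linear terms of $g$ bound each $x_i$ from below. The term $x^\de$ gives $x_i^{m_i}\ge cx^\de$ for some $c>0$, hence $x^\de\ge(cx^\de)^{\hat c}$, which bounds $x^\de$ from above.

Take $r\in\bigcap_\la Z_\la$. As $g$ contains every $x_ix_j$ with $i\ne j$, the function $\dd_jg$ is strictly increasing in $x_i$. If we had $\dd_ig(r)<\dd_if(r)$ for some $i$, a small decrease of $r_i$ would make all the inequalities strict, contradicting $s\notin U$. So $r$ is a critical point of $F_1$, and $\la s\in U(r)$ for $|\la|<1$.

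Let $x\in\De_r$ be a critical point of $F_1$ with $|x_i|=r_i$. Then $|\dd_ig(x)|=\dd_ig(r)$. Since $\dd_ig$ contains the monomials $1$ and $x_j$ ($j\ne i$), we get $x_j=r_j$ for $j\ne i$. Repeating the argument with such a $j$ gives $x=r$. Thus (a) holds.

In the coordinates $z=\log x$, the critical point equations are
$$\psi_i(z)-z_i+\frac{\log\la}{m_i-1}=0,\qquad\psi_i(z):=\frac1{m_i-1}\log\frac{\dd_ig(\exp z)}{m_i}.$$
The Jacobian matrix $\psi'$ at $\log r$ is non-negative, with positive off-diagonal entries. Its Perron-Frobenius eigenvalue is simple, with positive right and left eigenvectors $a$ and $\ell$. This eigenvalue is 1. Otherwise a small move along $a$ or $-a$ would make every $\psi_i(z)-z_i$ negative, again contradicting $s\notin U$.

Moreover $\psi_i''(a,a)>0$. Indeed, it is a positive multiple of the variance of $\langle\kappa,a\rangle$ over the monomials $x^\kappa$ of $\dd_ig$, and these include $1$ and $x_j$. By the implicit function theorem, the solutions form a smooth curve $z=\log r-w'a+O(w'^2)$. Applying $\ell$ to the equations, we get $\log\la=-c'w'^2+O(w'^3)$ with $c'>0$. Along the curve, the eigenvalue of $\psi'-1$ near $0$ is $-w'\,\ell\psi''(a,a)/\ell a+O(w'^2)$. This gives (b) after a change of parameter.

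By (a), the other critical points in $\De_r$ stay in its interior for $\la$ near 1. Their total residue is holomorphic in $\la$, and (3.3.1) follows.

\hd{3.4. Proof of Theorem 1 (ii).} In view of (i), we must exclude convergence beyond $U$. Let $\one$ and $\underline g$ be the columns of $1$ and $g$ in the basis $(x^\ga)$. On a line $\la\mapsto\la s$, let $B$ be the matrix of the multiplication by $g$ on the Jacobian ring of $F_\la$. The relation $\nabla_\la[1]=[g]$ reads
$$(R_0BR_0^{-1}+u\dd_\la)R\,\one=R\,\underline g.$$
Take the coefficient of $u$, and use $R_1=-R_0Q_1$. This gives
$$\dd_\la R_0\one=R_0\bigl(BQ_1\one-Q_1\underline g\bigr).\leqno(3.4.1)$$

\smallskip\noindent
{\it Case $\hat c>1$.} An open complete Reinhardt domain not contained in $U$ contains a point $s$ as in Lemma~3.3. So it suffices to show that neither $P_0\one$ nor $Q_1$ is holomorphic at $\la=1$.

Suppose that $P_0\one$ is, and let $h(x,\la)$ be the polynomial with this column of coefficients. By (1.3.1), $\Res(h^2)=\eta_{00}$ is constant. So $h(x(w),\la)^2/H(w)$ is an even function of $w$, by (3.3.1). Its order at $w=0$ is odd unless it vanishes identically. Hence $h$ vanishes on an irreducible component of the critical curve in $\De_r\times\{|\la|<1\}$. This component is finite over the disk, so it contains the only point $(0,0)$ of the curve over $\la=0$. But $h(0,0)=1$, a contradiction.

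Suppose next that $Q_1$ is holomorphic at $\la=1$. Identifying columns with polynomials, we get from (1.3.1) and (3.4.1)
$$\dd_\la\Res(1)=2\,\Res\bigl(g\cdot Q_1\one-Q_1\underline g\bigr).$$
By (3.3.1), the left-hand side has a pole of order 3 in $w$, and the right-hand side has a pole of order at most 1. This is again a contradiction.

\smallskip\noindent
{\it Case $\hat c<1$.} Taking $r_i=\rho^{1/m_i}$ with $\rho$ large, we see that $U=\C^\mu$.

\smallskip\noindent
{\it Case $\hat c=1$.} This is the classical simple elliptic case. Set $q_i=\de_i/m_i$, so that $\sum_iq_i=1$. All the $x^\ga$ other than $x^\de$ have weight less than 1. We find
$$U=\{|s_\de|<s_*\},\qquad s_*=\prod_iq_i^{-q_i}.$$
For one inclusion, multiply the inequalities $q_i|s_\de|r^\de<r_i^{m_i}$ raised to the powers $q_i$. For the other, take $r_i^{m_i}=\rho q_i$ with $\rho$ large.

On the $s_\de$-axis, homogeneity gives $R\one=\varpi(s_\de)\one$ and $Q_1\one=0$. By \cite[(2.2.1)]{Sa2}, $\varpi$ is the coefficient of $u^0[1]$ in the class of $\exp(s_\de x^\de/u)$ in the Gauss-Manin system of $f$. Thus
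$$\varpi=\sum_k\frac{s_\de^k}{k!}\prod_i\Bigl(\frac1{m_i}\Bigr)_{kq_i},$$
where $(\cdot)_l$ is the rising factorial, and $k$ runs over the integers with all $kq_i\in\N$. By Stirling's formula the coefficients are asymptotic to $cs_*^{-k}/k$ with $c>0$. So $\varpi$ is asymptotic to a positive multiple of $-\log(s_*-s_\de)$ as $s_\de\uparrow s_*$. Hence neither $1/\varpi$ nor $\varpi'/\varpi$ is holomorphic at $s_*$. We have $e_0=[1]/\varpi$, and $-\varpi'/\varpi$ is an entry of $Q_1$ by (3.4.1). The proof of Theorem~1 is complete.

\hd{Remarks 3.5.} (i) Apply the division in the proof of Lemma~3.1 repeatedly, decreasing $r$ slightly at each step to allow for the terms $u\dd_iq_i$. This shows that the matrices of $\nabla_{s_\nu}$ and $t$ in the basis $b$ are series in $u$ with coefficients holomorphic on $U_\La$. By analytic continuation, $e=bP$ satisfies (1.1.1) at every point of $U_\La$.

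\smallskip
(ii) Let $s^0\in\C^\La$ involve only monomials of weight greater than 1. Then $s^0\in U(r)$ for a suitable small $r$, and $0$ is the only critical point of $f-g(x,s^0)$ in $\De_r$. This singularity is in general not weighted homogeneous. By (i), $e|_{s^0}$ spans a good section for it, whose extension is the Taylor expansion of $e$ at $s^0$. The corresponding $R$ converges at $s$ whenever $(|s^0_\nu|+|s_\nu|)_\nu\in U_\La$. If $s^0$ has non-negative coordinates, this is its exact domain, by (3.2.1) and rearrangement of a non-negative series.

\sect{4. Other good sections}
Theorem~2 is obtained by comparing a given good section with the monomial one. We keep the letters $e,R,P,C_\nu$ for the monomial section, and use primes for the other section $\si'_0$.

\hd{4.1. The determinant.} Since $\si'_0$ preserves weights, we have $e'|_{s=0}=bN(u)$, where $N$ is a unipotent polynomial matrix with $N(0)=1$. Choose $d\ge1$ with $\deg N^{\pm1}\le d$.

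The $C_\nu=X^\nu$ are holomorphic on the star-shaped domain $U_\La$, by 3.2. So the integrable system
$$u\dd_{s_\nu}L=LC_\nu,\qquad L|_{s=0}=1,$$
has a solution $L=1+O(u^{-1})$ which is holomorphic in $(s,u^{-1})\in U_\La\times\C$. Set $V=\C^\mu$ and
$$V^-=Nu^{-1}V[[u^{-1}]],\qquad V_d=u^{d-1}V[[u^{-1}]].$$
Then $V((u^{-1}))=V[u]\oplus V^-$ and $u^{-d-1}V[[u^{-1}]]\subset V^-\subset V_d$. Hence $V_d/V^-$ is identified with the space $V[u]_{<d}$ of polynomials of degree less than $d$. Define
$$\tau(s):=\det\bigl(L(s):V[u]_{<d}\to V_d/V^-\cong V[u]_{<d}\bigr).\leqno(4.1.1)$$
This determinant has size $d\mu$ and involves finitely many coefficients of $L$. It is holomorphic on $U_\La$, with $\tau(0)=1$. As $V((u^{-1}))=Lu^dV[u]\oplus V_d$, we have
$$\tau(s)\ne0\iff V((u^{-1}))=L(s)V[u]\oplus V^-.\leqno(4.1.2)$$

\hd{4.2. Proof of Theorem 2.} Where $\tau\ne0$, there is by (4.1.2) a unique polynomial matrix $M(s,u)$ with
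$$L':=N^{-1}LM=1+O(u^{-1}).$$
We have $\deg_uM\le d$ and $M|_{s=0}=N$, and $\tau M$ is holomorphic on $U_\La$ by Cramer's rule. The polynomial $\det M$ tends to 1 as $u\to\infty$, so it equals 1. The matrix of $\nabla_{s_\nu}$ in the basis $eM$ is
$$M^{-1}(C_\nu M+u\dd_{s_\nu}M)=uL'^{-1}\dd_{s_\nu}L'.$$
It is polynomial in $u$ and bounded at infinity, hence independent of $u$. By Lemma~1.2 we get $e'=eM$, that is,
$$R'=M^{-1}R,\qquad P'=PM.$$
These are meromorphic on $U_\La$, and satisfy the required growth condition on compact subsets of $\{\tau\ne0\}$.

Conversely, suppose that all the $R'_k$, or all the $P'_k$, are holomorphic at a point $s\in U_\La$. Then so is $M$, because $\det M=1$. The subspace $LV[u]=NL'V[u]$ is complementary to $NL'u^{-1}V[[u^{-1}]]=V^-$, and $\tau(s)\ne0$ by (4.1.2).

It remains to show $\Dom(R')\subset U_\La$ in the two stated cases. If $\si_0'$ is orthogonal, this follows from (1.3.1) and Lemma~3.1. So let $\La=\Ga$.

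For $\hat c<1$ there is nothing to prove. For $\hat c=1$, the only possible change of the monomial section replaces $[x^\de]$ by $[x^\de]+cu[1]$. The resulting section is orthogonal by the sesquilinearity of $K$.

For $\hat c>1$, consider a line as in Lemma~3.3. Near $\la=1$, the Jacobian rings at the critical points other than $x(\pm w)$ in $\De_r$ form a holomorphic bundle of rank $\mu-1$ with a non-degenerate residue pairing. Let $k(\la)\ne0$ be the determinant of this pairing in a frame. Let $T(w)$ be the matrix obtained by restricting the $x^\ga$ to $x(w)$ and to this bundle. Then
$$\det G=(\det T(w))^2\,k(\la)/H(w).$$
This function is nonzero and has odd order in $w$, so it is not holomorphic at $\la=1$. By (1.3.2), neither is $R'_0$. Theorem~2 is proved.

\sect{5. Examples}
We compute two cases of the theorems, and then show that the exact formula does not extend to all singularities.

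\hd{Example 5.1.} Let $F=x^7+y^3-s_1x^4y-s_2x^5y$ with $s_1,s_2>0$. The inequalities (0.3) ask for $x,y>0$ such that
$$(4s_1+5s_2x)\,y<7x^3,\qquad x^4(s_1+s_2x)<3y^2.$$
Eliminate $y$, and put $x=s_1z/s_2$. The condition becomes
$$s_1s_2^2<\max_{z>0}\frac{147z^2}{(1+z)(4+5z)^2}=\frac{147}5\bigl(73-22\sqrt{11}\,\bigr),$$
the maximum being attained at the positive root of $5z^2-4z-8$.

On the other hand, the coefficient of $u^0[1]$ in the class of $\exp(g/u)$ is
$$\sum_k\frac{(1/7)_{2k}(1/3)_k}{k!\,(2k)!}\,(s_1s_2^2)^k,$$
which has radius of convergence 1 in $s_1s_2^2$. So the primitive form converges on a strictly larger domain than the exponential series from which it is computed in \cite{LLS}, \cite{Sa2}.

\hd{Example 5.2.} Let $\hat c=1$ and $\La=\Ga$, and replace $[x^\de]$ by $[x^\de]+cu[1]$ in the monomial section. We can take $d=1$ in 4.1. Then $\tau=1-c\,t_\de$, where the flat coordinate $t_\de=s_\de+\cdots$ is the coefficient of $u^{-1}$ in $L_{\de0}$. So the poles in Theorem~2 do occur, arbitrarily near $0$ when $|c|$ is large.

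\hd{Example 5.3.} Let $n=0$, $f(x)=\int_0^x\log^2(1+x')\,dx'$, and $F=f-sx$. This is an $A_2$ singularity. Its two exponents differ by $1/3$, so it has only one good section. With $s=w^2$, the critical points are $x=\exp(\pm w)-1$, and
$$\Res(x^k)=\sum_\pm\frac{(\exp(\pm w)-1)^k\exp(\pm w)}{\pm2w}.$$
These are entire functions of $s$. In particular $\Dom(G)=\C$.

By versality, $F=z^3/3-a(s)z+c(s)$ in a coordinate $z$ depending on $s$. The two critical values differ by $4(w\cosh w-\sinh w)$, hence
$$a^3=9\,(w\cosh w-\sinh w)^2.$$
The classes of $dz$ and $z\,dz$ form a flat basis. So the matrix $C$ of $\nabla_s$ in (1.1.1) is conjugate by a constant matrix to
$$a'\begin{pmatrix}0&a\\1&0\end{pmatrix}-c'\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
If $R_0$ converges on a disk, then $C=R_0\,G^{-1}\bigl(\Res(x^{\ga+\ga'+1})\bigr)R_0^{-1}$ is meromorphic on it. But $a'$ has a branch point at $s=-\theta^2$, where $\theta=4.493\ldots$ is the first positive root of $\tan\theta=\theta$. So $R_0$ has radius of convergence at most $\theta^2$.

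Thus the equality $\Dom(R)=\Dom(G)$ of Theorem~1 can fail for every good section of a given $f$.

\end{document}
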